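# Cylinder lengths determine a flat metric: a short proof of Loving's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loving proved that a flat metric coming from a holomorphic $q$-differential is determined by the lengths of the $q$-simple curves. We give a short proof, the same for every $q$, based on the identity $|\sin|''+|\sin|=2\sum_{n}\delta_{n\pi}$. It uses no surgery on curves and assumes no earlier rigidity theorem. It also proves more: the lengths of the metric's own cylinder curves determine it among all flat metrics, and determine its Liouville current among all geodesic currents.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least $2$. A *flat metric* on $S$ is a Euclidean cone metric whose cone angles exceed $2\pi$. We identify metrics that differ by an isometry isotopic to the identity. Write $\ell_\varphi(\gamma)$ for the length of a $\varphi$-geodesic homotopic to the closed curve $\gamma$. The set $\mathrm{Flat}_q(S)$ consists of the unit-area flat metrics whose holonomy lies in the rotation group of order $q$.

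If $\varphi$ has finite holonomy, let $S'\to S$ be the branched cover corresponding to the loops with holonomy $\pm1$. A closed curve is *$q$-simple* if, for some $\varphi\in\mathrm{Flat}_q(S)$, its geodesic representative is the projection of the geodesic representative of a simple closed curve in $S'$.

**Theorem 1** (Loving [Lo]). *Let $q\ge1$. If $\varphi,\psi\in\mathrm{Flat}_q(S)$ give the same length to every $q$-simple curve, then $\varphi=\psi$.*

### Previous work

Duchin, Leininger and Rafi [DLR] proved the case $q\le2$. Bankovic and Leininger [BL] proved that the lengths of *all* closed curves determine any flat metric. Like Otal [O], they use the Liouville current $L_\varphi$.

The only proof of Theorem 1 that I know of is Loving's. It has three parts.

1. Cylinder curves are recognized from lengths by a generalized Dehn twist. This requires constructing auxiliary $q$-simple curves, with cases according to the parity of $q$ and the way a cylinder touches itself, and then analyzing the axes of the twisted curves.
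2. A density theorem of Vorobets [V] shows that $L_\varphi$ and $L_\psi$ have the same support.
3. The Support Rigidity Theorem of Duchin, Erlandsson, Leininger and Sadanand [DELS], which builds on [BL], finishes the proof when the holonomy has order greater than $2$. In the remaining case the theorem of [DLR] is needed as well.

Shi's recent strengthening of the case $q=2$ to inequalities between lengths [Sh] also uses Dehn twists.

### What is new

A *cylinder curve* of $\varphi$ is the projection to $S$ of a simple closed geodesic in $S'$ that misses the cone points. The projection is again a geodesic. So the cylinder curves of any $\varphi\in\mathrm{Flat}_q(S)$ are $q$-simple.

**Theorem 2.** *Let $\varphi$ be a flat metric with finite holonomy. If $\mu$ is a geodesic current with $i(\mu,\alpha)=\ell_\varphi(\alpha)$ for every cylinder curve $\alpha$ of $\varphi$, then $\mu=L_\varphi$.*

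The proof, in §3, views $\mu$ as a random $\varphi$-geodesic. The hypothesis forces the distribution of its direction to have constant convolution with $|\sin|$, so the direction is uniformly distributed. By unique ergodicity, the position is uniformly distributed too.

To pass from the current to the metric we need the following known fact. We give a short proof in §4, so that no rigidity theorem is taken on trust. A reader who accepts [BL] can stop after §3.

**Proposition 3** (Bankovic–Leininger). *Flat metrics with the same Liouville current are equal.*

**Proof of Theorem 1.** For every cylinder curve $\alpha$ of $\varphi$ we have $i(L_\psi,\alpha)=\ell_\psi(\alpha)=\ell_\varphi(\alpha)$. Theorem 2 gives $L_\psi=L_\varphi$, and Proposition 3 gives $\psi=\varphi$. ∎

This argument uses only the cylinder curves of $\varphi$, and it places no condition on the holonomy or area of $\psi$.

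Besides standard facts about currents and CAT(0) geometry, we use two classical theorems about a single nonzero holomorphic quadratic differential on a closed surface of genus at least $2$. Let $\mathcal F_\theta$ be its foliation in direction $\theta$.

* **Masur [M].** *The directions $\theta$ for which $\mathcal F_\theta$ has a closed regular leaf are dense.*
* **Kerckhoff–Masur–Smillie [KMS].** *For almost every $\theta$, the foliation $\mathcal F_\theta$ is uniquely ergodic: it has only one transverse invariant measure up to scale.*

The first is weaker than the theorem of Vorobets used in [Lo]. The second is not used there.

## 2. Currents and invariant measures

This section recalls standard material. Fix a flat metric $\varphi$. Its universal cover $X$ is CAT(0) and Gromov hyperbolic, and its boundary circle does not depend on $\varphi$. A *line* is a complete geodesic that misses the cone points. At any regular point, all but countably many unit vectors are tangent to lines. A *saddle connection* is a geodesic segment between cone points with no cone point in its interior. There are countably many saddle connections.

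A *geodesic current* is a $\pi_1S$-invariant Radon measure on the space of unordered pairs of distinct boundary points. A closed curve defines a current by counting the ends of its lifts. Bonahon [B1, B2] proved that positive multiples of closed curves are weak-* dense among currents, and that geometric intersection number extends to a continuous symmetric bilinear form $i$. For a closed curve $\gamma$, the number $i(\mu,\gamma)$ is the $\mu$-measure of the pairs linking the ends of an axis of $\gamma$, modulo translation by $\gamma$.

Let $G$ be the compact metrizable space of unit-speed local geodesics $g:\mathbb R\to S$. Let $\mathcal M$ be the set of finite measures on $G$ that are invariant under time translation and time reversal. Sequences of bounded mass in $\mathcal M$ have weak-* convergent subsequences.

Each $m\in\mathcal M$ gives a current $[m]$: lift $m$ to a measure $\tilde m$ on the geodesics of $X$, divide by arclength, and push forward by the map $\partial$ that records the ends. Explicitly,
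$$\int F\,d[m]=\int F(\partial g)\,\chi(\tau(g))\,d\tilde m(g),$$
where $\chi\in C_c(\mathbb R)$ has integral $1$ and $\tau(g)$ is the time at which $g$ is closest to a base point. If $F$ is continuous with compact support, so is the integrand on the right. Hence $m\mapsto[m]$ is continuous.

We need two examples.

* Arclength on a closed geodesic $\gamma$, shared equally between its two orientations, is a measure $m_\gamma\in\mathcal M$. It has mass $\ell_\varphi(\gamma)$, and $[m_\gamma]=\gamma$.
* The measure $\lambda=\frac14(\text{area}\times\text{angle})$ on unit vectors can be viewed as an element of $\mathcal M$ carried by lines. The *Liouville current* is $L_\varphi=[\lambda]$. Since $\frac14\int_0^{2\pi}|\sin|=1$, the lines crossing a geodesic segment have measure equal to its length. This is *Crofton's formula*. It gives $i(L_\varphi,\gamma)=\ell_\varphi(\gamma)$; see [BL, §3.2].

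## 3. Proof of Theorem 2

Rescale $\varphi$ and $\mu$ together so that $\varphi$ has area $1$. The holonomy and $-1$ generate a rotation group of some order $2N$. Parallel transport of a reference vector then gives each unit vector at a regular point a *direction* in
$$\mathbb T=\mathbb R/\tfrac{\pi}{N}\mathbb Z .$$

Let $\operatorname{dir}(g)$ be the direction of $g'(0)$. This function on $G$ is defined and continuous except where $g(0)$ is a cone point. The exceptional set is null for every $m\in\mathcal M$, because geodesics spend zero time at cone points. So the *direction distribution*
$$\rho(m)=\operatorname{dir}_*m$$
is a measure on $\mathbb T$ that depends continuously on $m\in\mathcal M$.

For $\theta\in\mathbb T$, define a probability measure $m_\theta\in\mathcal M$ as follows. Choose a point according to area, choose uniformly one of the $2N$ unit vectors there with direction $\theta$, and follow the line it almost surely determines. Then
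$$\lambda=\frac N2\int_{\mathbb T}m_\theta\,d\theta. \tag{1}$$
The currents $[m_\theta]$, this decomposition, and formula (2) below come from [DLR] for $q\le2$. For general $q$ they were developed by Pozzetti and Shi [PS].

The metric on $S'$ comes from a holomorphic quadratic differential. Away from cone points, $S'$ can be identified with the $N$-sheeted cover of $S$ formed by the pairs $\pm v$ of unit vectors with direction $\theta$. Under this identification, lines of direction $\theta$ are the regular leaves of $\mathcal F_\theta$. A measure in $\mathcal M$ carried by these lines is the product of arclength and a transverse invariant measure.

By [KMS], there is therefore a Borel set $E\subset\mathbb T$ of full measure such that, for $\theta\in E$, the only probability measure in $\mathcal M$ carried by lines of direction $\theta$ is $m_\theta$. Remove from $E$ the countably many directions of saddle connections.

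**Lemma 4.** *If $m\in\mathcal M$ and $\rho(m)$ is carried by $E$, then $m=\int m_\theta\,d\rho(m)(\theta)$.*

*Proof.* By Poincaré recurrence, $m$-almost every geodesic that meets a cone point does so at arbitrarily large positive and negative times. Such a geodesic is a concatenation of saddle connections, so its direction is not in $E$. Hence $m$ is carried by lines.

On lines, $\operatorname{dir}$ is invariant under time translation and reversal. So for $\rho(m)$-almost every $\theta$, the conditional measure of $m$ given $\operatorname{dir}=\theta$ is a probability measure in $\mathcal M$ carried by lines of direction $\theta\in E$. It must be $m_\theta$. ∎

Now let $\mu$ be as in Theorem 2.

**Step 1: $i(\mu,[m_\theta])=1$ for every $\theta\in E$.**

By [M], there are cylinder curves $\alpha_n$ whose directions tend to $\theta$. After passing to a subsequence, the probability measures $m_{\alpha_n}/\ell_\varphi(\alpha_n)$ converge. The limit has direction distribution $\delta_\theta$, so it is $m_\theta$ by Lemma 4. Therefore
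$$i(\mu,[m_\theta])=\lim_{n\to\infty}\frac{i(\mu,\alpha_n)}{\ell_\varphi(\alpha_n)}=1.$$

**Step 2: this intersection number is a convolution.**

Define a continuous function on $\mathbb T$ by
$$k(t)=\frac1N\sum_{j=0}^{N-1}\Bigl|\sin\Bigl(t+\frac{j\pi}N\Bigr)\Bigr| .$$
The flux of $m_\theta$ across a straight segment of length $l$ and direction $t$ is $l\,k(\theta-t)$. A line links an axis of a closed geodesic $\gamma$ exactly when it crosses that axis, and then it crosses once. Summing over the segments of $\gamma$ gives
$$i(\gamma,[m_\theta])=\bigl(k*\rho(m_\gamma)\bigr)(\theta). \tag{2}$$

Write $\mu=\lim c_n\gamma_n$ with $c_n>0$ and $\gamma_n$ closed geodesics. The measures $c_nm_{\gamma_n}$ have masses $i(L_\varphi,c_n\gamma_n)$, which converge. So a subsequence tends to some $m\in\mathcal M$. By continuity, $[m]=\mu$ and
$$i(\mu,[m_\theta])=\bigl(k*\rho(m)\bigr)(\theta)\qquad\text{for all }\theta\in\mathbb T.$$

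**Step 3: invert the convolution.**

Steps 1 and 2 give $k*\rho(m)=1$ almost everywhere. As distributions on $\mathbb R$, we have $|\sin|''+|\sin|=2\sum_{n\in\mathbb Z}\delta_{n\pi}$. Hence $k''+k=\frac2N\delta_0$ on $\mathbb T$, and
$$\frac2N\,\rho(m)=\bigl(k*\rho(m)\bigr)''+k*\rho(m)=1 .$$
Thus $\rho(m)=\frac N2\,d\theta$, which is carried by $E$. Lemma 4 and (1) give $m=\lambda$. Therefore $\mu=[m]=L_\varphi$. ∎

## 4. Proof of Proposition 3

As in [BL], we match the cone points and then fill in triangles using Reshetnyak's theorem. The matching here uses pairs of touching geodesics in place of the interlaced chains of [BL].

Let $X$ and $Y$ be the universal covers of two flat metrics, of any holonomy, with the same Liouville current $L$. We use three elementary facts, valid in both spaces (compare [BL, §§2–3]).

**(a)** *A line meets another complete geodesic exactly when their ends are linked, and then it crosses it once.* This holds because geodesics branch only at cone points, and segments and rays are determined by their endpoints.

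**(b)** *A geodesic has its ends in $\operatorname{supp}L$ if and only if it is a limit of lines.* Nonempty open sets of lines have positive measure, which gives "if". Conversely, by Arzelà–Ascoli, some geodesic with the given ends is a limit of lines. If several geodesics have these ends, they fill a flat strip [BH, II.2.13], and all of them are limits of lines.

**(c)** *Only countably many limits of lines contain two or more cone points.* At each cone point of such a limit $g$, the approximating lines pass on a side where $g$ has angle exactly $\pi$. By (a), this side changes at most once along $g$. So each saddle connection lies on only countably many such $g$.

If geodesics in $X$ and $Y$ have the same ends, their sides correspond through the two boundary arcs.

**Lemma 5.** *There is a $\pi_1S$-equivariant map $f$ from the cone points of $X$ to those of $Y$ with the following property. Whenever lines $e\subset X$ and $e'\subset Y$ have the same ends, $x$ and $f(x)$ lie on corresponding sides of them.*

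*Proof.* Let $x$ have cone angle $\omega>2\pi$, and parametrize the directions at $x$ by $t\in\mathbb R/\omega\mathbb Z$. For all but countably many $t$, the rays from $x$ in directions $t$ and $t+\pi$ meet no further cone point. Their union is a geodesic $g_t$. It is a limit of lines passing $x$ on the side of angle $\pi$.

Let $g_t'\subset Y$ be the geodesic with the same ends. If there is a strip of such geodesics, take its edge on the side corresponding to the angle $\omega-\pi$. Distinct $t$ give distinct pairs of ends. So by (b) and (c), after discarding countably many more $t$, each $g_t'$ contains at most one cone point. Call the remaining $t$ *good*.

*Claim: if $t,u$ are good and $\pi<u-t<\omega-\pi$, then $g_t'$ and $g_u'$ share a cone point.*

Let $a,b$ be the ends of $g_t$ and $c,d$ those of $g_u$, in the cyclic order $a,b,c,d$. Since $g_t$ and $g_u$ meet, (a) shows that no line of $X$ strictly separates $\{a,b\}$ from $\{c,d\}$. This is an open condition on the ends of the line. So by (b), no line of $Y$ separates them either.

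In $Y$, choose geodesics from $a$ to $c$ and from $b$ to $d$. They meet at a point $y$. Suppose the rays $ya$ and $yb$ made an angle less than $\pi$. Then some line would cross both of them near $y$. By (a), it would separate $a,b$ from $y,c,d$, which is impossible. So $ya\cup yb$ is a geodesic, and likewise $yc\cup yd$ is a geodesic.

It follows that $y\in g_t'$. This is clear unless $a,b$ are the ends of a strip. In that case $yc\cup yd$ misses the lines inside the strip by (a), so $y$ lies on the edge we chose. Similarly $y\in g_u'$. The distinct geodesics $g_t'$ and $g_u'$ thus meet. Their ends are unlinked, so they do not cross transversally at a regular point. Hence they share a cone point, proving the claim.

Any two good parameters less than $\omega-2\pi$ apart have a common good partner $u$ as in the claim. Good parameters are dense, and each $g_t'$ has at most one cone point. Therefore all the $g_t'$ with $t$ good pass through one cone point, which we call $f(x)$. The construction is canonical, so $f$ is equivariant.

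Finally, let $e,e'$ be as in the statement. The directions from $x$ to points of $e$ form an arc of length at most $\pi$, since otherwise a segment of $e$ would pass through $x$. The complementary arc is longer than $\pi$. So infinitely many good $g_t$ miss $e$, and we may choose one that shares no end with $e$. Both its ends lie on the same side of $e$ as $x$. By (a), $g_t'$ lies on the corresponding side of $e'$, and so does $f(x)\in g_t'$. ∎

**Proof of Proposition 3.** Almost every pair of boundary points, with respect to $L$, is the pair of ends of a line in $X$ and of a line in $Y$. By Lemma 5, the first line separates two cone points $x_1,x_2$ exactly when the second separates $f(x_1),f(x_2)$. Crofton's formula now gives
$$\operatorname{dist}_Y(f(x_1),f(x_2))=\operatorname{dist}_X(x_1,x_2).$$

Triangulate the first metric by Euclidean triangles with vertices at the cone points [MS], and lift the triangulation to $X$. Extend $f$ by mapping each edge isometrically to a geodesic segment. Reshetnyak's theorem [R] says that the comparison map from a Euclidean triangle to a triangle with the same side lengths in a CAT(0) space extends to a $1$-Lipschitz map of the solid triangle. Apply it to one triangle in each orbit and extend equivariantly.

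We obtain a $1$-Lipschitz map $F$ from the first metric on $S$ to the second. It is homotopic to the identity, hence surjective. By symmetry there is such a map $F'$ in the other direction. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry [BBI, Theorem 1.6.15]. So $F'\circ F$ is an isometry, and therefore $F$ is an isometry. As a homeomorphism of $S$ homotopic to the identity, $F$ is isotopic to the identity. ∎

## References

[B1] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986), 71–158.

[B2] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988), 139–162.

[BBI] D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry*, Amer. Math. Soc., 2001.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BL] A. Bankovic and C. J. Leininger, *Marked-length-spectral rigidity for flat metrics*, Trans. Amer. Math. Soc. 370 (2018), 1867–1884; arXiv:1504.01159.

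[DELS] M. Duchin, V. Erlandsson, C. J. Leininger and C. Sadanand, *You can hear the shape of a billiard table: symbolic dynamics and rigidity for flat surfaces*, Comment. Math. Helv. 96 (2021); arXiv:1804.05690.

[DLR] M. Duchin, C. J. Leininger and K. Rafi, *Length spectra and degeneration of flat metrics*, Invent. Math. 182 (2010), 231–277.

[KMS] S. Kerckhoff, H. Masur and J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986), 293–311.

[Lo] M. Loving, *Length spectra of flat metrics coming from $q$-differentials*, Groups Geom. Dyn. 14 (2020), 1223–1240; arXiv:1810.01793.

[M] H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986), 307–314.

[MS] H. Masur and J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991), 455–543.

[O] J.-P. Otal, *Le spectre marqué des longueurs des surfaces à courbure négative*, Ann. of Math. 131 (1990), 151–162.

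[PS] B. Pozzetti and J. Shi, *Finsler metrics on $1/n$-translation structures on surfaces*, arXiv:2604.02243.

[R] Yu. G. Reshetnyak, *Inextensible mappings in a space of curvature no greater than $K$*, Siberian Math. J. 9 (1968), 683–689.

[Sh] J. Shi, *Thurston's asymmetric metric for the space of flat metrics*, arXiv:2510.16852.

[V] Ya. Vorobets, *Periodic geodesics on generic translation surfaces*, Contemp. Math. 385 (2005), 205–258.
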